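\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite,enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\mC{\mathcal C} \newcommand\mD{\mathcal D}
\newcommand\mF{\mathcal F} \newcommand\mH{\mathcal H}
\newcommand\mW{\mathcal W}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Res}{Res}
\newcommand\bep{\begin{IEEEproof}} \newcommand\eep{\end{IEEEproof}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Deep holes of Reed-Solomon codes of length greater than half the alphabet size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaipa classified the deep holes of an $[n,k]_q$ Reed-Solomon code with an arbitrary evaluation set when $k\geq\lfloor (q-1)/2\rfloor$. We show that the classification holds as soon as $n\geq (q+3)/2$ and $C\log q\leq k\leq n-4$, where $C$ is an absolute constant, with one exceptional pair $(n,k)$ for $q$ even. The bound on $n$ is best possible. We also prove the classification for every $q$ and every $k\geq 3$ when $n-k\geq 2q/3$ (in characteristic three, when $n-k\geq 5q/6$).
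\end{abstract}

\section{Introduction}
Let $\mD=\{x_1,\dots,x_n\}\subset GF(q)$. The $[n,k,\mD]_q$ RS (Reed-Solomon) code $\mC$ is obtained by evaluating on $\mD$ the polynomials of degree less than $k$. Its covering radius equals its redundancy $r=n-k$, and the words at distance $r$ from $\mC$ are its deep holes. The words
\begin{equation}\label{eq:std}
(x_1^k,\dots,x_n^k)\quad\text{and}\quad\Big(\frac1{x_1-\delta},\dots,\frac1{x_n-\delta}\Big),\quad \delta\in GF(q)\setminus\mD,
\end{equation}
are deep holes. We call a deep hole \emph{standard} if it differs by a codeword from a nonzero multiple of one of these. For $r\leq3$ all deep holes are described in \cite{Kaipa}, so we assume $r\geq4$ throughout. Using work of Seroussi and Roth \cite{SR}, Kaipa extended a theorem of Zhuang, Cheng and Li \cite{ZCL} from prime fields to all finite fields:

\begin{theorem*}[Kaipa \cite{Kaipa}, case $r\geq4$]
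If $k\geq\lfloor (q-1)/2\rfloor$, then every deep hole of an $[n,k,\mD]_q$ RS code is standard.
\end{theorem*}

For $\mD=GF(q)$, the same conclusion for all $k\geq3$ is the conjecture of Cheng and Murray \cite{CM}. It was recently proved by Fang \cite{Fang}, and independently for $q>19683$ by Chen and Huang \cite{CH}; see also Fan \cite{Fan}. Less is known for general $\mD$. Storme and Sz\H{o}nyi \cite{SS1,SS2} reach the length $(q+3)/2$ for large $q$, but only for $r\leq0.09q+O(1)$, which forces $k\geq0.41q-O(1)$. Theorems on large plane arcs apply when $r$ is close to $q$. For instance, Voloch's bound \cite{Voloch} covers $r\geq 44q/45+O(1)$ for prime $q$.

Our main result moves the hypothesis of Kaipa's theorem from the dimension to the length.

\begin{theorem}\label{main_thm}
There is an absolute constant $C$ with the following property. Let $\mC$ be an $[n,k,\mD]_q$ RS code with
\[ n\geq (q+3)/2\quad\text{and}\quad C\log q\leq k\leq n-4 .\]
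Then every deep hole of $\mC$ is standard, except possibly when $q$ is even, $n=q/2+2$ and $k=n-4$.
\end{theorem}

The bound on $n$ is sharp for every $k$, and the exception does occur (Proposition \ref{sharp_prop}). We deduce Theorem \ref{main_thm} from a geometric statement, Theorem \ref{geom_thm}, which also describes the deep holes of much shorter codes in terms of subset sums. Our second result reaches the small dimensions and involves no unspecified constant.

\begin{theorem}\label{small_thm}
Let $\mC$ be an $[n,k,\mD]_q$ RS code with $k\geq3$. Suppose that $n-k\geq 2q/3$, and that $n-k\geq5q/6$ if $q$ is a power of $3$. Then every deep hole of $\mC$ is standard.
\end{theorem}

Hyperovals show that this fails for $k=2$ (see \cite{Fang}). Applying Theorem \ref{main_thm} when $k\geq C\log q$ and Theorem \ref{small_thm} otherwise, we find that the Cheng-Murray classification survives the deletion of any fixed fraction less than $1/3$ of the coordinates ($1/6$ in characteristic three):

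\begin{corollary}
If $n\geq 2q/3+C\log q$, with $2q/3$ replaced by $5q/6$ in characteristic three, then for all $3\leq k\leq n-4$ every deep hole of an $[n,k,\mD]_q$ RS code is standard.
\end{corollary}

As in \cite{Kaipa}, we work with the syndrome of a deep hole. In Section \ref{chords} we puncture the code at random, and show by a doubling argument and a union bound that the syndrome lies on a chord of the rational normal curve. In Section \ref{half} we study the points on chords and prove Theorem \ref{main_thm}. Two ingredients of these sections, contraction to quartics and quadratic quotient algebras, are also used in \cite{CH} for $\mD=GF(q)$ (see the account in \cite[Section 1]{Fan}).

Section \ref{large} proves Theorem \ref{small_thm} from Segre's lemma of tangents. Its first step adapts Fang's first order expansion \cite{Fang}. For general $\mD$ this linear condition cannot exclude sums of standard deep holes, and we do so by using terms of higher order.

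\section{Notation}
We write $p$ for the characteristic of $GF(q)$, and $m=r-1$. All implied constants are absolute. Let $S_d$ be the space of binary forms of degree $d$ over $GF(q)$, written as polynomials in $X$ of degree at most $d$. For $x\in PG(1,q)$ let $\ell_x\in S_1$ be the form vanishing at $x$, namely $\ell_x=X-x$ for $x\ne\infty$ and $\ell_\infty=1$. For $E\subset PG(1,q)$ put $\Pi_E=\prod_{x\in E}\ell_x\in S_{|E|}$.

We regard $PG(d,q)$ as the projective space of the dual $S_d^*$. Let $e_x\in S_d^*$ be evaluation at $x$, with $e_\infty$ the coefficient of $X^d$. The points $[e_x]$ form the RNC (rational normal curve), and any $d+1$ of them are independent. For $\lambda\in S_d^*$ and $g\in S_j$, define the contraction $g\lambda\in S_{d-j}^*$ by $(g\lambda)(w)=\lambda(gw)$. Thus $\ell_x\lambda=0$ if and only if $\lambda$ is a multiple of $e_x$.

For a nonzero $Q\in S_2$, we call the line $\{[\lambda]:Q\lambda=0\}$ a \emph{chord} of the RNC. It is a secant, a tangent or an imaginary chord according as $Q$ has two, one or no zeros in $PG(1,q)$. Put
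\[ \Sigma_d=\{\lambda\in S_d^*: Q\lambda=0\text{ for some nonzero }Q\in S_2\}. \]
We use the same symbol for the corresponding subset of $PG(d,q)$. It is defined by the $3\times3$ minors of the matrix $(\lambda(X^{i+j}))$, $0\leq i\leq2$, $0\leq j\leq d-2$. In particular $\Sigma_3=S_3^*$.

We say that $\lambda\in S_d^*$ is \emph{deep for} a set $P\subset PG(1,q)$ if $\lambda(\Pi_E)\neq0$ for every $d$-subset $E$ of $P$. In this case $\lambda$ is deep for every subset of $P$, and $\Pi_E\lambda$ is deep for $P\setminus E$ whenever $E\subset P$ and $|E|\leq d$. All these notions are preserved by fractional linear changes of the coordinate $X$.

The syndrome of a word $u$ is the functional $\lambda_u\in S_m^*$ given by $\lambda_u(g)=\sum_i u_i\,g(x_i)/\Pi_{\mD}'(x_i)$. The map $u\mapsto\lambda_u$ is onto and has kernel $\mC$.

\begin{proposition}[\cite{Kaipa}]\label{syn_prop}
A word $u$ is a deep hole if and only if $\lambda_u$ is deep for $\mD$. A deep hole $u$ is standard if and only if $[\lambda_u]$ lies on the RNC.
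\end{proposition}
\bep
The word $u$ is within distance $m$ of $\mC$ exactly when $\lambda_u$ lies in the span of $\{e_x:x\in E\}$ for some $m$-subset $E\subset\mD$. This span is the hyperplane $\lambda(\Pi_E)=0$. By Lagrange interpolation, the syndromes of the words \eqref{eq:std} are $e_\infty$ and $-e_\delta/\Pi_{\mD}(\delta)$. Finally, $e_x$ is not deep for $\mD$ if $x\in\mD$.
\eep

\section{Deep holes and chords of the rational normal curve}\label{chords}
In this section we prove:

\begin{theorem}\label{geom_thm}
Let $u$ be a deep hole of an $[n,k,\mD]_q$ RS code. Then $[\lambda_u]$ lies on a chord of the RNC in each of the following cases:
\begin{enumerate}[a)]
\item $k\geq3q^{3/4}$;
\item $n\geq q^{9/10}$ and $k\geq C\log q$, where $C$ is a sufficiently large absolute constant.
\end{enumerate}
\end{theorem}

We need three lemmas. The first is a well known eigenvalue bound (see \cite{Haemers}).

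\begin{lemma}\label{inc_lem}
Let $\mF$ be a set of points and $\mH$ a set of hyperplanes of $PG(d,q)$, $d\geq 2$, with no incidences between them. Then $|\mF||\mH|\leq q^{d-1}(q+1)^2$.
\end{lemma}
\bep
Let $v_i=|PG(i,q)|$. The incidence matrix $A$ satisfies $AA^T=q^{d-1}I+v_{d-2}J$, where $J$ is the all-one matrix. So $A$ has norm $q^{(d-1)/2}$ on vectors with sum zero. Splitting the indicator vectors of $\mF$ and $\mH$ into a constant part and a part with sum zero gives $|\mF||\mH|v_{d-1}/v_d\leq q^{(d-1)/2}(|\mF||\mH|)^{1/2}$. Now use $v_d/v_{d-1}\leq q+1$.
\eep

\begin{lemma}\label{drop_lem}\hfill
\begin{enumerate}
\item If $d\geq5$ and $\lambda\in S_d^*\setminus\Sigma_d$, then $\ell_x\lambda\in\Sigma_{d-1}$ for at most three points $x$.
\item Let $4\leq d\leq m$ and $\lambda\in S_m^*\setminus\Sigma_m$. If $E$ is a uniformly random $(m-d)$-subset of $\mD$, then $\Pi_E\lambda\notin\Sigma_d$ with probability at least $q^{-3}$.
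\end{enumerate}
\end{lemma}
\bep
1) Each such $x$ is a zero of a nonzero cubic form annihilating $\lambda$. So it suffices to show that any two such cubics are proportional. Otherwise write them as $gA_1$, $gA_2$, where $g$ has degree $j\leq2$ and $A_1,A_2$ are coprime. Two coprime forms of degree $3-j$ generate all forms of degree at least $5-2j$. Hence $A_1S_{d-3}+A_2S_{d-3}=S_{d-j}$. This gives $g\lambda=0$, contrary to $\lambda\notin\Sigma_d$.

2) Draw the points of $E$ one at a time. By 1), a draw made from $i$ remaining points keeps the contraction off the chords with probability at least $1-3/i$. The required probability is therefore at least $\prod_{i=4}^n(1-3/i)=\binom n3^{-1}$.
\eep

\begin{lemma}\label{grow_lem}
Let $d\geq5$ and let $\mF$ be a set of $N\geq1$ points of $PG(d,q)\setminus\Sigma_d$. Put $\mF_x=\{[\ell_x\lambda]:[\lambda]\in\mF\}\setminus\Sigma_{d-1}$. For any $U\subset PG(1,q)$, all but $O(|U|\sqrt N+N)$ pairs of distinct points $x,y\in U$ satisfy $|\mF_x\cup\mF_y|\geq 3N/2$.
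\end{lemma}
\bep
Write $\pi_x[\lambda]=[\ell_x\lambda]$. For $[\lambda]\in\mF$ this is defined, and it is injective as a function of $x$, because no nonzero linear form annihilates $\lambda$. We claim:
\begin{equation}\label{eq:once}
\text{for distinct $[\lambda],[\mu]\in\mF$, at most one pair $(x,y)$ has $\pi_x[\lambda]=\pi_y[\mu]$.}
\end{equation}
Two such pairs would give bases $l_1,l_2$ and $l_3,l_4$ of $S_1$ with $l_1\lambda=l_3\mu$ and $l_2\lambda=l_4\mu$. Then $(l_1l_4-l_2l_3)\lambda=0$, so $l_1l_4=l_2l_3$. Hence $(l_3,l_4)=c(l_1,l_2)$ for a scalar $c$, and $\lambda=c\mu$. This proves \eqref{eq:once}.

The required inequality holds unless one of the following occurs:
\begin{enumerate}[i)]
\item $\pi_x$ or $\pi_y$ maps more than $N/10$ points of $\mF$ into $\Sigma_{d-1}$;
\item $|\pi_x\mF\cap\pi_y\mF|>N/10$;
\item $x$ or $y$ lies in $B=\{x:|\pi_x\mF|<9N/10\}$.
\end{enumerate}
By Lemma \ref{drop_lem}, i) holds for at most $60|U|$ pairs. By \eqref{eq:once}, the sum of $|\pi_x\mF\cap\pi_y\mF|$ over $x\neq y$ is at most $N^2$, so ii) holds for at most $10N$ pairs. It remains to show that $|B|=O(\sqrt N)$.

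For each $x\in B$ we can choose at least $N/20$ disjoint pairs in $\mF$, each lying in a fibre of $\pi_x$. Call them edges of colour $x$. By \eqref{eq:once} no edge has two colours, so we obtain a graph on $\mF$ of average degree $\Delta\geq|B|/10$.

Suppose that $[\kappa]$ is joined to distinct vertices $[\lambda]$ and $[\mu]$ by edges of colours $x$ and $y$. Then $x\neq y$. After scaling, $\kappa=\lambda+ae_x$ and $\mu=\kappa+be_y$ with $ab\neq0$. Thus $[ae_x+be_y]$ is a point of $\Sigma_d$ on the line joining $[\lambda]$ and $[\mu]$. There are at most three such points, since $\Sigma_d$ is defined by cubics and does not contain $\lambda$. Each of them determines $\{x,y\}$, as any four points of the RNC are independent, and $x$ determines $[\kappa]$. So two vertices have at most six common neighbours. Counting paths of length two gives $N\Delta(\Delta-1)\leq6N(N-1)$, whence $|B|=O(\sqrt N)$.
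\eep

Define $N_0=1$ and $N_{j+1}=\lceil3N_j/2\rceil$. Let $L$ be the least index with $N_L\geq q^{8/5}$, so that $L=O(\log q)$.

\begin{proposition}\label{pool_prop}
Let $q$ be sufficiently large, $n\geq q^{9/10}$ and $d=L+4$. Let $P$ be a uniformly random subset of $\mD$ of size $100d$. The probability that some $\mu\in S_d^*\setminus\Sigma_d$ is deep for $P$ is at most $2q^{-d}$.
\end{proposition}
\bep
Since $|PG(d,q)|\leq2q^d$, it suffices to bound the probability by $q^{-2d}$ for a fixed $\mu$. Draw $P$ without replacement in $25d$ rounds of four points. We maintain an index $j$ and a set $\mF$ of $N_j$ points of $PG(d-j,q)\setminus\Sigma_{d-j}$. Each point of $\mF$ has the form $[\Pi_E\mu]$, where $E$ consists of $j$ points already drawn. Initially $j=0$ and $\mF=\{[\mu]\}$.

If $j<L$, a round succeeds when its first two points $x,y$ satisfy $|\mF_x\cup\mF_y|\geq 3N_j/2$. We then replace $\mF$ by $N_{j+1}$ points of this union and increase $j$ by one. If $j=L$, a round succeeds when its set $F$ of four points satisfies $\kappa(\Pi_F)=0$ for some $[\kappa]\in\mF$. In that case $\mu(\Pi_{E\cup F})=0$ for a $d$-subset $E\cup F$ of $P$, so $\mu$ is not deep for $P$. A failed round changes neither $j$ nor $\mF$.

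At least $n/2$ points remain undrawn at all times. Given the earlier rounds, a round with $j<L$ fails with probability $O(\sqrt{N_j}/n+N_j/n^2)=O(q^{-1/10})$, by Lemma \ref{grow_lem}. Distinct sets $F$ define distinct hyperplanes of $PG(4,q)$. So by Lemma \ref{inc_lem}, a round with $j=L$ fails with probability $O(q^5/(N_Ln^4))=O(q^{-1/5})$. Both probabilities are at most $q^{-1/11}$ for large $q$.

If $\mu$ is deep for $P$, then at most $L$ rounds succeed, so at least $24d$ fail. This has probability at most $2^{25d}q^{-24d/11}$, which is at most $q^{-2d}$ for large $q$.
\eep

\bep \emph{(of Theorem \ref{geom_thm})}
Suppose that $\lambda=\lambda_u\notin\Sigma_m$. Then $m\geq4$.

a) By Lemma \ref{drop_lem}, some $\mu\in S_4^*\setminus\Sigma_4$ is deep for a set of $k+5$ points. Split this set into two parts $P_1,P_2$ of size at least $(k+4)/2$. The map $Q\mapsto Q\mu$ is injective on $S_2$, so the $2$-subsets $E\subset P_1$ give distinct points $[\Pi_E\mu]$ of $PG(2,q)$. None of them lies on a line $\kappa(\Pi_F)=0$ with $F$ a $2$-subset of $P_2$. Lemma \ref{inc_lem} gives $(k+2)(k+4)\leq8\sqrt q\,(q+1)$, which is false for $k\geq3q^{3/4}$.

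b) Since $q\geq k\geq C\log q$, taking $C$ large makes $q$ as large as we wish. It also ensures $k\geq100d$, where $d=L+4$. If $m<d$, then $k\geq n-d\geq3q^{3/4}$ and a) applies. Otherwise choose a uniformly random $(m-d)$-subset $E\subset\mD$, and then a uniformly random subset $P\subset\mD\setminus E$ of size $100d$. The functional $\Pi_E\lambda$ is deep for $P$, and by Lemma \ref{drop_lem} it lies outside $\Sigma_d$ with probability at least $q^{-3}$. But $P$ is uniformly distributed among the subsets of $\mD$ of its size, so this contradicts Proposition \ref{pool_prop}.
\eep

\section{Reed-Solomon codes of length at least $(q+3)/2$}\label{half}
We first determine which points of a chord are deep. Let $0\neq Q\in S_2$, and choose the coordinate so that $Q$ does not vanish at $\infty$ (we now allow $\infty\in\mD$). Put $R=GF(q)[X]/(Q)$, and let $G_Q$ be the group $R^\times/GF(q)^\times$, written additively. It is cyclic of order $q-1$, elementary abelian of order $q$, or cyclic of order $q+1$, according as $Q$ has two, one or no zeros. The map $x\mapsto\ell_x$ identifies the points of $PG(1,q)$ at which $Q$ does not vanish with the elements of $G_Q$.

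\begin{proposition}\label{chord_prop}
The points $[\lambda]\in PG(m,q)$ which lie on the chord of $Q$ but not on the RNC correspond bijectively to the elements $\rho\in G_Q$. Such a $\lambda$ is deep for $\mD$ if and only if $\mD$ contains at most one zero of $Q$, and $\rho$ is not a sum of $m$ distinct elements of $\mD\cap G_Q$.
\end{proposition}
\bep
Since $S_m/QS_{m-2}=R$, a point of the chord is a functional on $R$ up to scalars. It is determined by its kernel, which is spanned by $\ell_x$ for a unique $x\in PG(1,q)$. The points of the RNC on the chord are the $[e_x]$ with $Q(x)=0$, and these correspond to the non-units $\ell_x$. For any other point, let $\rho\in G_Q$ be the class of $\ell_x$. Then $\lambda(\Pi_E)=0$ means that in $R$ the element $\Pi_E$ is either zero or a unit of class $\rho$. The first alternative holds exactly when $E$ contains two zeros of $Q$.
\eep

Together with Theorem \ref{geom_thm}, this describes all deep holes in the two ranges of that theorem. For long codes we need the following fact on subset sums. Results of this type are known (see Roth and Lempel \cite{RL} for even order, and Chen and Huang \cite{CH2}). We include a proof of the form that we use.

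\begin{lemma}\label{sum_lem}
Let $G$ be a cyclic or elementary abelian group of sufficiently large order $g$. Let $A\subset G$ have size $a>g/2$, and let $3\leq m\leq a-4$. If $m=3$ and $G$ has exponent $2$, assume $a\geq g/2+2$. Then every $\rho\in G$ is a sum of $m$ distinct elements of $A$.
\end{lemma}
\bep
First let $m\leq5$, and suppose that $\rho$ is not such a sum. Remove $m-3$ elements from $A$ and subtract them from $\rho$. We obtain a set $A'$ of size $a'>g/2-2$, and an element $\rho'$ such that every triple from $A'$ with sum $\rho'$ has a repeated entry. There are at most $3g$ such triples. Let $\Phi$ be the maximum of $|\sum_{x\in A'}\chi(x)|$ over the nontrivial characters $\chi$. Counting the triples with characters and using Parseval's identity gives
\[ a'^3-3g^2\leq \Phi\, a'(g-a')\leq \Phi\, a'(a'+4). \]
So $\Phi\geq a'-O(1)$. Hence $\sum_{x\in A}(1-\mathrm{Re}\,\zeta\chi(x))=O(1)$ for some nontrivial $\chi$ and some $\zeta$ with $|\zeta|=1$. If $\chi$ had order at least $3$, at most $g/3$ elements would satisfy $|\arg\zeta\chi(x)|<\pi/6$, and the sum would be at least a constant times $g$. So $H=\ker\chi$ has index $2$, and all but $O(1)$ elements of $A$ lie in one coset $H'$. It follows that $A$ misses only $O(1)$ elements of $H'$. Also $|A\setminus H'|\geq a-g/2\geq1$.

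Choose an $(m-2)$-subset $T\subset A$, with zero or one element outside $H'$, such that $\sigma=\rho-\sum_{x\in T}x$ lies in $H$. If $G$ has exponent $2$, we can also arrange $\sigma\neq0$ by exchanging an element of $T$ for another element of $A$ in the same coset. For $m=3$ this uses $a\geq g/2+2$. Now $2x=\sigma$ has at most two solutions. So for all but $O(1)$ elements $x\in H'$, the elements $x$ and $\sigma-x$ are distinct and lie in $A\setminus T$. This is a contradiction.

Now let $4\leq m\leq a-4$. Passing to complements, we may assume $m\leq a/2$. Distinct $2$-subsets with the same sum are disjoint. As $\binom a2/g>(a-1)/4$, the set $A$ contains $\lfloor a/5\rfloor$ disjoint pairs with a common sum $c_1$. At least $3a/5$ elements remain, and in the same way they contain at least $a/12$ disjoint pairs with a common sum $c_2$. Since $1/5+1/12>1/4$, we can write $m=m_0+2j_1+2j_2$ with $m_0\in\{4,5\}$, $0\leq j_1\leq\lfloor a/5\rfloor-5$ and $0\leq j_2\leq a/12-5$. Express $\rho-j_1c_1-j_2c_2$ as a sum of $m_0$ distinct elements of $A$. These meet at most five of the pairs, so we can add $j_1$ unused pairs of the first kind and $j_2$ of the second.
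\eep

\bep \emph{(of Theorem \ref{main_thm})}
Taking $C$ large, we may assume that $q$ is large and $k\geq4$. Let $u$ be a deep hole which is not standard. By Theorem \ref{geom_thm} and Proposition \ref{syn_prop}, $[\lambda_u]$ lies on the chord of some $Q$ but not on the RNC. Let $A=\mD\cap G_Q$. By Proposition \ref{chord_prop}, $|A|\geq n-1$, and some element of $G_Q$ is not a sum of $m$ distinct elements of $A$.

If $Q$ has no zero, then $|A|=n>(q+1)/2$. Otherwise $|A|\geq(q+1)/2$ and $|G_Q|\leq q$. In both cases $|A|>|G_Q|/2$. Moreover $m\geq3$ and $|A|-m\geq k\geq4$. Lemma \ref{sum_lem} now forces $q$ even, $m=3$ and $|A|=q/2+1$. Thus $r=4$ and $n=q/2+2$.
\eep

\begin{proposition}\label{sharp_prop}
Suppose that $k+4\leq n<(q+3)/2$, or that $q$ is even and $k+4=n=q/2+2$. Then some $[n,k,\mD]_q$ RS code has a deep hole which is not standard.
\end{proposition}
\bep
We use the familiar construction from a subgroup of index two. Take $Q$ irreducible if $q$ is odd, and a square if $q$ is even. Let $H\subset G_Q$ have index $2$. Together with the zeros of $Q$, it gives $\lfloor q/2\rfloor+1$ points. In the first case, let $\mD$ consist of $n$ of these points and take $\rho\notin H$. In the second case, let $\mD$ consist of the zero of $Q$, the identity of $G_Q$ and the coset $G_Q\setminus H$, and take $\rho=0$. In each case Proposition \ref{chord_prop} gives a functional off the RNC which is deep for $\mD$. A change of coordinate moves $\mD$ into $GF(q)$.
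\eep

\section{Classification of deep holes of RS codes of large redundancy}\label{large}
Here we prove Theorem \ref{small_thm}. Let $\lambda$ be the syndrome of a deep hole. We must show that $[\lambda]$ lies on the RNC. Since $\lambda$ is deep for every subset of $\mD$, we may assume $n=r+3$, that is, $k=3$. The hypotheses then force $q\geq11$. Put $\epsilon=2$ if $q$ is even, and $\epsilon=3$ if $q$ is odd.

We write $h[x,y]$, $h[x,y,y']$, \dots\ for the divided differences of a function $h$, and $[z^j]$ for the coefficient of $z^j$. For $E\subset GF(q)$ let $M_E=\Pi_{GF(q)\setminus E}$, so that $\Pi_E'=-1/M_E$ on $E$. Let $\ct_x\phi$ be the constant term in the Laurent expansion of a rational function $\phi$ at $x$. If all poles of $\phi$ lie in $PG(1,q)$ and have order less than $q-1$, then
\begin{equation}\label{eq:ct}
\sum_{x\in GF(q)}\ct_x\phi=0 .
\end{equation}
Indeed, partial fractions reduce this to the vanishing of power sums over $GF(q)$.

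The next lemma is a summed form of Segre's lemma of tangents \cite{Segre}; compare Ball \cite{Ball}.

\begin{lemma}\label{tan_lem}
Let $E\subset GF(q)$ and $t=q+1-|E|$. Let $h:E\to GF(q)$ satisfy $h[a,x,y]\neq0$ for all distinct $a,x,y\in E$. For $a\in E$ define the power series
\[ \theta_a(z)=M_E(a)\prod_{x\in E\setminus\{a\}}(1-z\,h[a,x])^{-1}. \]
If $0\leq j\leq4$ and $w$ is a polynomial of degree at most $q-1-\epsilon t+j$, then
\begin{equation}\label{eq:tan}
\sum_{a\in E}[z^j]\ \theta_a(z)^\epsilon\, w(a-zh(a))=0 .
\end{equation}
\end{lemma}
\bep
For fixed $a$ the slopes $h[a,x]$ are distinct. So $T_a(s)=M_E(a)(s^q-s)/\prod_{x\neq a}(s-h[a,x])$ is a polynomial of degree $t$, which vanishes at every element of $GF(q)$ other than these slopes. Since $h[a,x]-h[a,y]=(x-y)h[a,x,y]$, we have
\[ T_a(h[a,x])=\frac{(x-a)M_E(a)M_E(x)}{\prod_{y\in E\setminus\{a,x\}}h[a,x,y]}=-T_x(h[a,x]). \]
Let $W(s,y)$ be the form $s^{q-1-\epsilon t+j}w(y/s)$. If $s=h[a,x]$, then $sa-h(a)=sx-h(x)$. Therefore the nonzero terms of
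\[ \sum_{a\in E}\ \sum_{s\in GF(q)}T_a(s)^\epsilon\,W(s,sa-h(a)) \]
cancel in pairs. The summand has degree at most $q-1+j<2(q-1)$ in $s$, so the inner sum is minus its coefficient of $s^{q-1}$. Put $s=1/z$. Since $z^tT_a(1/z)=(1-z^{q-1})\theta_a(z)$, this coefficient is the summand of \eqref{eq:tan}.
\eep

Let $Z=PG(1,q)\setminus\mD$, so that $|Z|=q-r-2$.

\begin{lemma}\label{first_lem}
We have $\Pi_Z^{\epsilon-1}\lambda=0$.
\end{lemma}
\bep
We first show that for $j=1$, equation \eqref{eq:tan} says
\begin{equation}\label{eq:first}
\sum_{a\in E}h(a)V'(a)=0,\qquad\text{where } V=M_E^\epsilon w .
\end{equation}
Its summand is $\epsilon V(a)\sum_{x\neq a}h[a,x]-h(a)M_E(a)^\epsilon w'(a)$, so this is clear for $q$ even. For $q$ odd, \eqref{eq:ct} gives
\[ \sum_{a}V(a)\sum_{x\neq a}h[a,x]=\sum_ah(a)\sum_{x\neq a}\frac{V(x)+V(a)}{a-x}=\sum_ah(a)\Big(V'-V\frac{M_E'}{M_E}\Big)(a), \]
where $a$ and $x$ run over $E$. Hence the left side of \eqref{eq:tan} is $2\sum_a h(a)V'(a)$.

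Regard the deep hole as a function $u$ on $\mD$. Its divided differences at four distinct points are nonzero. Put $J(g)=\sum_{a\in\mD}u(a)g(a)$, so that $\lambda(g)=-J(M_{\mD}g)$. With $V_i=M_{\mD}^\epsilon X^i$, we must show that $J(V_i)=0$ for $0\leq i\leq e$, where $e=n-4-(\epsilon-1)(q+1-n)\geq1$.

For $b\in\mD$ and $i\leq e$, apply \eqref{eq:first} with $E=\mD\setminus\{b\}$, $h(x)=u[b,x]$ and $w=X^i$. This is allowed because $t=q+2-n$ and $e\leq q-\epsilon t$. We get
\[ \sum_{a\in\mD}(u(a)-u(b))\,U(a)=0,\qquad U=((X-b)^\epsilon V_i)'/(X-b). \]
The polynomial $U$ is divisible by $M_{\mD}$ and has degree less than $q-1$, so it sums to zero on $\mD$. Thus $J(U)=0$.

If $q$ is even, then $e$ is odd, and $U=(X-b)V_{i-1}$ for odd $i$. Varying $b$ proves the lemma. If $q$ is odd, then $U=3(X-b)V_i+(X-b)^2V_i'$. Comparing powers of $b$ gives
\[ J(V_i')=0,\qquad J(V_i)+2J(V_{i+1}')=0,\qquad J(V_{i+1})+J(V_{i+2}')=0\qquad(0\leq i\leq e). \]
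The first two relations give $J(V_i)=0$ for $i<e$. The second with $i=e$ and the third with $i=e-1$ give $J(V_e)=0$.
\eep

Now change the coordinate so that $\infty\in\mD$. Put $\mD'=\mD\setminus\{\infty\}$ and $M=\Pi_Z$. By Lemma \ref{first_lem}, $\lambda$ factors through $GF(q)[X]/(M^{\epsilon-1})$. In this ring $\Pi_{\mD'}$ is a unit and the residue pairing is perfect. Hence $\lambda(g)=-\sum_{\delta\in Z}\Res_\delta (fg/\Pi_{\mD'})$ for some
\[ f=\sum_{\delta\in Z}\Big(\frac{\alpha_\delta}{(X-\delta)^2}+\frac{\beta_\delta}{X-\delta}\Big),\qquad\text{with all $\alpha_\delta=0$ if $q$ is even.} \]
It suffices to prove that all $\alpha_\delta$ vanish and that at most one $\beta_\delta$ is nonzero.

By the residue theorem, the divided difference of $f$ on a $4$-subset $F\subset\mD'$ equals $\lambda(\Pi_{\mD\setminus F})\neq0$. So for each $b\in\mD'$, Lemma \ref{tan_lem} applies to $E=\mD'\setminus\{b\}$ and $h(X)=f[b,X]$. Here $t=q-r$, and the condition on $w$ is
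\begin{equation}\label{eq:deg}
\deg w\leq\epsilon r-(\epsilon-1)q+j-1 .
\end{equation}
Write $\sum_ih_{\delta,i}(X-\delta)^i$ for the Laurent expansion of $h$ at $\delta$. The function $h$ vanishes at $\infty$, so it is the sum of its polar parts at the points of $Z$. These are given by
\begin{equation}\label{eq:h}
h_{\delta,-2}=\frac{\alpha_\delta}{\delta-b},\qquad h_{\delta,-1}=\frac{\beta_\delta}{\delta-b}-\frac{\alpha_\delta}{(\delta-b)^2}.
\end{equation}
Since $2|Z|+2<|\mD'|$, we have the following principle.
\begin{itemize}
\item[$(*)$] A rational function of $b$ whose poles lie in $Z\cup\{\infty\}$ and have order at most $2$, and which vanishes on $\mD'$, is identically zero.
\end{itemize}

Next we express $\theta_a$ rationally in $a$. We compute modulo $z^2$ if $p\leq3$ and modulo $z^4$ if $p\geq5$, so that $\exp$ and $\log$ are defined. Put $\Xi=X-zh(X)$ and $Z_b=Z\cup\{b\}$. For $\delta\in Z_b$ let
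\begin{equation}\label{eq:Lam}
\Lambda_\delta(T)=(T-\delta)\exp\ct_{x=\delta}\log\Big(1+\frac{zh(x)}{T-x}\Big)=T-\delta+zH_\delta(T)+\cdots,
\end{equation}
where $H_\delta(T)=\sum_{i\leq0}h_{\delta,i}(T-\delta)^i$. The coefficients of $\Lambda_\delta$ are Laurent polynomials in $T-\delta$. From the factorization $1-zh[X,x]=\frac{\Xi-x}{X-x}\big(1+\frac{zh(x)}{\Xi-x}\big)$ we get
\begin{equation}\label{eq:Lam2}
\Lambda_\delta(\Xi)=(X-\delta)\exp\ct_{x=\delta}\log(1-zh[X,x]).
\end{equation}
Apply \eqref{eq:ct} to the coefficients of $\log(1-zh[a,x])$, as functions of $x$. The point $x=a$ contributes $\log\Xi'(a)$, and we obtain
\begin{equation}\label{eq:Theta}
\theta_a=\Theta(a)\quad(a\in E),\qquad\text{where }\ \Theta=\Xi'\prod_{\delta\in Z_b}\Lambda_\delta(\Xi).
\end{equation}
In $\Theta$ and in $w(\Xi)$, each power of $z$ lowers the degree in $X$ by at least one. So the functions summed in \eqref{eq:tan} below have degree at most $\epsilon(t-1)+\deg w-j<q-1$. Their finite poles have order at most $6$. By \eqref{eq:ct}, we may therefore replace the sum over $E$ in \eqref{eq:tan} by the sum of the constant terms at the points of $Z_b$.

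\bep \emph{(of Theorem \ref{small_thm} for $p=2,3$)}
Here $\epsilon=p$. We first remove the double poles when $p=3$. Fix $\delta\in Z$, and take $j=2$ and $w=X^2v^3$ with $v=M/(X-\delta)$. Then $\deg w=3(q-r)-7$, and \eqref{eq:deg} holds because $r\geq5q/6$. The function summed in \eqref{eq:tan} is $((X-b)Mv)^3h^2$. It vanishes on $Z_b\setminus\{\delta\}$, and its constant term at $\delta$ is a nonzero multiple of $h_{\delta,-2}h_{\delta,-1}$. So this product is zero for all $b\in\mD'$, and \eqref{eq:h} gives $\alpha_\delta=0$.

Now all poles of $f$ are simple, for $p=2$ and for $p=3$. Take $j=p+1$ and $w=Xv^p$, where $v$ is any polynomial allowed by \eqref{eq:deg}. The function summed is $-hY^p$, where $Y=[z]\,\Theta\, v(\Xi)$. At $\delta\in Z_b$ write $\Theta\,v(\Xi)=\Xi'\Lambda_\delta(\Xi)R(\Xi)$, where $R=R_0+zR_1$ is regular at $\delta$. By \eqref{eq:Lam}, $\Lambda_\delta(\Xi)=X-\delta-z(h-H_\delta)$. Hence
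\[ Y=h_{\delta,-1}\Big(\frac{R_0}{X-\delta}-R_0'\Big)+O(X-\delta)=\frac{y_\delta}{X-\delta}+O(X-\delta), \]
where $y_\delta=\beta_\delta M'(\delta)v(\delta)$ for $\delta\in Z$, and $y_b=0$. Thus $\sum_{\delta\in Z}y_\delta^p\,h_{\delta,p}=0$. Since the poles are simple,
\begin{equation}\label{eq:taylor}
h_{\delta,i}=(-1)^i\sum_{\delta'\in Z\setminus\{\delta\}}\frac{\beta_{\delta'}}{(\delta'-b)(\delta-\delta')^{i+1}}\qquad(i\geq0).
\end{equation}
By $(*)$ we may take the residue at $b=\delta'$. For every pole $\delta'$ of $f$ this gives
\begin{equation}\label{eq:p}
\sum_{\delta\in Z\setminus\{\delta'\}}\frac{(\beta_\delta M'(\delta)v(\delta))^p}{(\delta-\delta')^{p+1}}=0 .
\end{equation}

If $p=3$, the choice $v=M/(X-\delta)$ shows that $\beta_\delta=0$ for each $\delta\neq\delta'$, as required. If $p=2$, put $\gamma_\delta=\beta_\delta^2M'(\delta)^2$ and take $v=(X-\delta')^2X^i$ with $0\leq i\leq r-q/2-2$. Then \eqref{eq:p} becomes $\sum_{\delta\in Z}\gamma_\delta\delta^{2i}(\delta-\delta')=0$. If $f$ had two poles, we would get $\sum_{\delta\in Z}\gamma_\delta\delta^i=0$ for all $0\leq i<2r-q-2$. As $2r-q-2\geq|Z|$, this Vandermonde system forces every $\gamma_\delta$ to vanish, a contradiction.
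\eep

For $p\geq5$ we need the following local computation.

\begin{lemma}\label{loc_lem}
Let $p\geq5$, $\delta\in Z_b$ and $h_i=h_{\delta,i}$. Let $\mW=\sum_{i\geq0}\mW_i(T-\delta)^i$, where the $\mW_i$ are polynomials in $z$. Then $\ct_\delta\big(\Xi'^3\Lambda_\delta(\Xi)^3\,\mW(\Xi)\big)$ is congruent to
\begin{enumerate}
\item $6zh_{-2}\mW_0-z^2h_{-2}(3h_{-2}\mW_3+4h_{-1}\mW_2+6h_0\mW_1+30h_1\mW_0)$ modulo $z^3$;
\item $-6z^3h_{-1}^2h_2\mW_0$ modulo $z^4$, if $h_{-2}=0$.
\end{enumerate}
\end{lemma}
\bep
Take $\delta=0$. The substitution $T=\Xi(X)$ is invertible modulo $z^4$. It preserves residues, because $\phi(\Xi)\Xi'-\phi=\sum_{j=1}^3\frac{(-z)^j}{j!}(h^j\phi^{(j-1)})'$ for every Laurent series $\phi$. So the constant term equals $\Res_{T=0}\Omega\mW$, where $\Omega$ is $\Xi'^2\Lambda_0(\Xi)^3/X$ expressed in terms of $T$. We need only the polar part of $\Omega$.

Give $X$, $x$ and $T$ weight $1$, and $zh_i$ weight $1-i$. Then $\Omega$ is homogeneous of weight $2$. It is thus a sum, with coefficients independent of $h$, of monomials $z^jh_{i_1}\cdots h_{i_j}T^{2-j+i_1+\dots+i_j}$. In case 1), no polar monomial involves an index $i\geq2$. In case 2), the only one which does is $z^3h_{-1}^2h_2/T$.

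Suppose first that $h_i=0$ for $i\geq2$, and put $\sigma=1-zh_1$. Then $h[X,x]-h_1$ contains only negative powers of $x$, so \eqref{eq:Lam2} gives $\Lambda_0(\Xi)=\sigma X$. Therefore $\Omega=\sigma^3(X\Xi')^2$. Factoring a difference of squares,
\[ (X\Xi')^2=(T+zh_0)^2+\Big(\frac{3zh_{-2}}{X^2}+\frac{2zh_{-1}}X\Big)\Big(2\sigma X+\frac{zh_{-2}}{X^2}\Big). \]
Substituting $1/X\equiv 1/T-zh(T)/T^2\pmod{z^2}$, we find that the polar part of $\Omega$ modulo $z^3$ is
\[ \frac{6zh_{-2}}T-z^2h_{-2}\Big(\frac{3h_{-2}}{T^4}+\frac{4h_{-1}}{T^3}+\frac{6h_0}{T^2}+\frac{30h_1}{T}\Big). \]
This proves 1). If $h_{-2}=0$, the formula for $(X\Xi')^2$ shows that $\Omega$ is a polynomial in $T$.

For 2) it remains to find the coefficient of $z^3h_{-1}^2h_2/T$. Take $h=c/X+vX^2$ and work modulo $v^2$. Now \eqref{eq:Lam2} gives $\Lambda_0(\Xi)=X(1-zvT)$, and
\[ \Omega=(1-3zvT)(T^2+4zc)-2zv(X^3+3zcX). \]
In the last term we may use $T=X-zc/X$. Then $X^3+3zcX=(T^2+4zc)X+zcT$ and $X=T+zc/T-z^2c^2/T^3+\cdots$. So the polar part of $\Omega$ is $-6z^3c^2v/T$.
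\eep

\bep \emph{(of Theorem \ref{small_thm} for $p\geq5$)}
Here $3r-2q\geq1$, so \eqref{eq:deg} holds whenever $\deg w\leq j$. We compute the constant terms of $\Theta^3w(\Xi)$ by Lemma \ref{loc_lem}, with $\mW=w\prod_{\delta'\in Z_b\setminus\{\delta\}}\Lambda_{\delta'}^3$. The point $b$ contributes nothing, since $h$ is regular there.

\emph{Step 1: all $\alpha_\delta$ vanish.} Take $w=1$ and put $\gamma_\delta=\alpha_\delta M'(\delta)^3$. For $j=1$ we obtain $6\sum_\delta\gamma_\delta(\delta-b)^2=0$ for all $b\in\mD'$. Hence
\begin{equation}\label{eq:mom}
\sum_{\delta\in Z}\gamma_\delta=\sum_{\delta\in Z}\gamma_\delta\delta=0 .
\end{equation}
Let $W_{\delta,i}$ be the Taylor coefficients at $\delta$ of $\big((T-b)M(T)/(T-\delta)\big)^3$. For $j=2$, Lemma \ref{loc_lem} and \eqref{eq:Lam} give
\begin{multline}\label{eq:second}
\sum_{\delta\in Z}h_{\delta,-2}\Big(-3h_{\delta,-2}W_{\delta,3}-4h_{\delta,-1}W_{\delta,2}-6h_{\delta,0}W_{\delta,1}-30h_{\delta,1}W_{\delta,0}\\
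+18W_{\delta,0}\sum_{\delta'\in Z\setminus\{\delta\}}\frac{H_{\delta'}(\delta)}{\delta-\delta'}\Big)=0 .
\end{multline}
We have omitted the terms with $\delta'=b$, whose sum $18h(b)\sum_\delta\gamma_\delta(\delta-b)$ is zero by \eqref{eq:mom}. The left side of \eqref{eq:second} is a rational function of $b$. It has at most a simple pole at $\infty$, and its other poles lie in $Z$.

We expand this function at a point of $Z$, which after a translation we take to be $0$. Near $b=0$ we have
\[ h_{0,-2}=-\frac{\alpha_0}{b},\qquad h_{0,-1}=-\frac{\alpha_0}{b^2}+O(b^{-1}),\qquad W_{0,i}=\binom3i(-b)^{3-i}M'(0)^3+O(b^{4-i}). \]
Also $h_{0,0}$ and $h_{0,1}$ are regular at $b=0$, and $H_{\delta'}(0)=O(b^{-2})$. So the summand with $\delta=0$ is $(-3+12)\alpha_0\gamma_0b^{-2}+O(b^{-1})$.

In a summand with $\delta\neq0$, the pole at $b=0$ has order at most two, and its leading term comes only from the term $-\alpha_0b^{-2}/X$ of $h$. Write $\sum'$ for a sum over $\delta'\in Z\setminus\{0,\delta\}$. At $b=0$ we have $h_{\delta,-2}W_{\delta,0}=\gamma_\delta\delta^2$ and $W_{\delta,1}/W_{\delta,0}=6/\delta+3\sum'1/(\delta-\delta')$. Hence the coefficient of $b^{-2}$ in this summand is
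\[ -\alpha_0\gamma_\delta\delta^2\Big(-\frac{36}{\delta^2}-{\sum}'\frac{18}{\delta(\delta-\delta')}+\frac{30}{\delta^2}+\frac{18}{\delta^2}+{\sum}'\frac{18}{\delta'(\delta-\delta')}\Big)=\alpha_0\gamma_\delta(6-18\kappa\delta), \]
where $\kappa=\sum_{\delta'\in Z\setminus\{0\}}1/\delta'$. By \eqref{eq:mom}, the sum of these coefficients over $\delta\neq0$ is $-6\alpha_0\gamma_0$.

Thus the left side of \eqref{eq:second} is $3\alpha_0^2M'(0)^3b^{-2}+O(b^{-1})$, and similarly at every point of $Z$. By $(*)$, all $\alpha_\delta$ vanish.

\emph{Step 2: $f$ has only one pole.} Now put $\gamma_\delta=\beta_\delta^2M'(\delta)^3$. For $j=3$ and $\deg w\leq3$, part 2) of Lemma \ref{loc_lem} gives $\sum_{\delta\in Z}\gamma_\delta w(\delta)(\delta-b)h_{\delta,2}=0$. Substitute \eqref{eq:taylor} and use $(*)$. For every pole $\delta'$ of $f$, the residue at $b=\delta'$ yields
\[ \sum_{\delta\in Z\setminus\{\delta'\}}\frac{\gamma_\delta w(\delta)}{(\delta-\delta')^2}=0 . \]
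Suppose that $\delta_1\neq\delta_2$ are poles of $f$. Apply this with $w=(X-\delta')^2(X-\delta_2)$, once for $\delta'=\delta_1$ and once for $\delta'=\delta_2$. The two sums differ by $\gamma_{\delta_1}(\delta_1-\delta_2)\neq0$, a contradiction.
\eep

\section{Conclusion}
For $k\geq C\log q$ we have found the exact length beyond which all deep holes of all $[n,k]_q$ RS codes are standard. In geometric terms, an arc of $PG(r-1,q)$ with $n\geq(q+3)/2$ points on a RNC is contained in that curve whenever $5\leq r\leq n-C\log q$.

We expect that for large $q$, Theorem \ref{main_thm} remains true for all $k\geq4$, and also for $k=3$ when $n\neq q/2+2$. We have not proved this. The cases left open are those with $3\leq k<C\log q$ and $(q+3)/2\leq n<2q/3+k$, where $2q/3$ is replaced by $5q/6$ in characteristic three.

\begin{thebibliography}{99}
\bibitem{Kaipa} K. Kaipa, ``Deep holes and MDS extensions of Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017; arXiv:1612.05447.
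\bibitem{SR} G. Seroussi and R. M. Roth, ``On MDS extensions of generalized Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, pp. 349--354, 1986.
\bibitem{ZCL} J. Zhuang, Q. Cheng and J. Li, ``On determining deep holes of generalized Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, pp. 199--207, 2016.
\bibitem{CM} Q. Cheng and E. Murray, ``On deciding deep holes of Reed-Solomon codes,'' in \emph{Theory and Applications of Models of Computation}, LNCS 4484, pp. 296--305, 2007.
\bibitem{Fang} W. Fang, ``The Cheng-Murray conjecture on deep holes of full-length Reed-Solomon codes,'' arXiv:2610.31531, 2026.
\bibitem{CH} B. Chen and J. Huang, ``Deep holes of full-length Reed-Solomon codes,'' arXiv:2610.29429, 2026.
\bibitem{Fan} X. Fan, ``Deep holes of full-length Reed-Solomon codes: uniform bounds and exact classifications,'' arXiv:2610.31460, 2026.
\bibitem{SS1} L. Storme and T. Sz\H{o}nyi, ``Intersection of arcs and normal rational curves in spaces of odd characteristic,'' in \emph{Finite Geometry and Combinatorics}, LMS Lecture Note Ser. 191, 1993.
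\bibitem{SS2} L. Storme and T. Sz\H{o}nyi, ``Intersection of arcs and normal rational curves in spaces of even characteristic,'' \emph{J. Geom.}, vol. 51, 1994.
\bibitem{Voloch} J. F. Voloch, ``Arcs in projective planes over prime fields,'' \emph{J. Geom.}, vol. 38, pp. 198--200, 1990.
\bibitem{Haemers} W. H. Haemers, ``Interlacing eigenvalues and graphs,'' \emph{Linear Algebra Appl.}, vol. 226--228, pp. 593--616, 1995.
\bibitem{RL} R. M. Roth and A. Lempel, ``$t$-sum generators of finite Abelian groups,'' \emph{Discrete Math.}, vol. 103, pp. 279--292, 1992.
\bibitem{CH2} B. Chen and J. Huang, ``Critical numbers for restricted sumsets: rigidity and collapse in finite abelian groups,'' arXiv:2602.10402, 2026.
\bibitem{Segre} B. Segre, ``Introduction to Galois geometries,'' \emph{Atti Accad. Naz. Lincei Mem.}, vol. 8, pp. 133--236, 1967.
\bibitem{Ball} S. Ball, ``On sets of vectors of a finite vector space in which every subset of basis size is a basis,'' \emph{J. Eur. Math. Soc.}, vol. 14, pp. 733--748, 2012.
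\end{thebibliography}
\end{document}
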